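# Convex ears for coloring complexes, without shellings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hersh and Swartz proved that the coloring complex of a graph has a convex ear decomposition. More generally, they proved this for the complex carried by any subarrangement of a simplicial hyperplane arrangement. We give a short, self-contained proof of the general theorem. It uses no shellings and no regular triangulations, and it treats connected and disconnected graphs alike. As a supplement, we determine exactly which unipolar complexes have a convex ear decomposition, answering a question of Hersh and Swartz.

## 1. Introduction

### The theorem

Following Chari [2], a *convex ear decomposition* of a $(d-1)$-dimensional simplicial complex $\Delta$ is a sequence of subcomplexes $\Delta_1,\dots,\Delta_m$, called *ears*, with the following properties.

* **(E1)** $\Delta_1$ is the boundary complex of a simplicial $d$-polytope. For $k\ge2$, $\Delta_k$ is a $(d-1)$-ball and is a proper subcomplex of the boundary complex of a simplicial $d$-polytope.
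* **(E2)** $\Delta_k\cap(\Delta_1\cup\dots\cup\Delta_{k-1})=\partial\Delta_k$ for $k\ge 2$.
* **(E3)** $\Delta_1\cup\dots\cup\Delta_m=\Delta$.

As usual, (E1) is understood up to simplicial isomorphism.

Let $\mathcal H$ be a central arrangement, that is, a finite set of linear hyperplanes $H=\ker\ell_H$ in a Euclidean space $V$. Its *chambers* are the closures of the components of $V\setminus\bigcup\mathcal H$. It is *essential* if $\bigcap\mathcal H=\{0\}$. It is *simplicial* if, in addition, each chamber is the cone generated by a basis of $V$. In that case the chambers and their faces cut the unit sphere $S$ of $V$ into a simplicial complex $\Sigma(\mathcal H)$. We identify subcomplexes with their underlying subsets of $S$.

Let $G$ be a simple graph on $[n]$. The *blocks* of a chain $\emptyset\subsetneq X_1\subsetneq\dots\subsetneq X_k\subsetneq[n]$ are the sets
$$X_1\mid X_2\setminus X_1\mid\dots\mid [n]\setminus X_k .$$
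Steingrímsson's *coloring complex* $\Delta_G$ [7] consists of the chains $\{X_1,\dots,X_k\}$ in which some block contains an edge of $G$.

**Theorem 1** (Hersh–Swartz [3, Theorem 5]). *Let $\mathcal H$ be an essential, central, simplicial arrangement in a space of dimension $d+1$. Let $H_1,\dots,H_s$ be distinct members of $\mathcal H$, where $s\ge1$. Then the subcomplex*
$$\Delta=S\cap(H_1\cup\dots\cup H_s)$$
*of $\Sigma(\mathcal H)$ has a convex ear decomposition. In particular, so does the coloring complex of every graph with at least one edge.*

With no hyperplanes, or no edges, there is nothing to decompose. For $d=0$ the complex is $\{\emptyset\}$, the boundary complex of a point. We assume $d\ge1$ from now on.

### Previous work

Jonsson [6] proved that $\Delta_G$ is constructible, and Hultman [5] proved that all the complexes in Theorem 1 are shellable. The only proof of Theorem 1 that I know of is the original one. Its ears are parts of the boundaries of the chambers of $\{H_1,\dots,H_s\}$. It has four ingredients:

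1. the realization of the fan of an arrangement by a polytope;
2. Bruggesser–Mani line shellings, to order the chambers and to show that the ears are balls;
3. a lemma of Swartz [8, Lemma 4.6], to show that the subdivided boundary of each chamber is polytopal;
4. a separate reduction, using suspensions, for non-essential subarrangements such as those of disconnected graphs.

We instead add the hyperplanes one at a time, and cut each new hyperplane along the earlier ones. This ordering is not new. Hultman [5, §4] groups facets in this way to build his shelling from the poset of regions. Breuer and Dall [1, §5] use it to find convex ear decompositions of a different family of complexes, each consisting of the boundary of a polytope together with hyperplane sections of that polytope. They obtain (E1) from the theory of regular triangulations and a lemma of Bruns and Römer.

### What is new

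The first contribution is the proof of Theorem 1 in Section 2. On the sphere, the pieces produced by this ordering are convex ears for two elementary reasons. Each piece lies in a great sphere $S\cap H_j$, which is already polytopal. Each piece is a ball because stereographic projection makes it convex.

This removes ingredients 2, 3 and 4, and it needs none of the machinery of [1] or [5]. Ingredient 1 is classical, and we include its short proof. The only other facts used are basic convexity, such as the fact that a compact convex set with nonempty interior is a ball.

The second contribution is Theorem 4, which answers Question 9 of [3]. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

The polytope in the first lemma is the polar of a zonotope; compare [9, §7.3].

**Lemma 2.** *If $\mathcal K$ is a simplicial arrangement in a $d$-dimensional space $W$, then $\Sigma(\mathcal K)$ is the boundary complex of a simplicial $d$-polytope.*

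*Proof.* Since $\mathcal K$ is essential, $N(x)=\sum_{K\in\mathcal K}|\ell_K(x)|$ is a norm. Let $P$ be its unit ball. For a chamber $C=\{x:\varepsilon_K\ell_K(x)\ge0\text{ for all }K\}$, where $\varepsilon_K=\pm1$, put $\lambda_C=\sum_K\varepsilon_K\ell_K$. Then $\lambda_C\le N$, with equality exactly on $C$.

The chambers cover $W$, so $P$ is the polytope defined by the inequalities $\lambda_C\le1$. Its face $P\cap\{\lambda_C=1\}$ equals $C\cap\{\lambda_C=1\}$, a $(d-1)$-simplex with one vertex on each extreme ray of $C$. These simplices are therefore the facets of $P$, and $\partial P\cong\Sigma(\mathcal K)$. ∎

**Lemma 3.** *Let $f_1,\dots,f_k$, with $k\ge1$, be linear forms on a $d$-dimensional Euclidean space, all positive at some unit vector $p$. Then*
$$B=\{x:\ |x|=1,\ f_1(x)\ge0,\dots,f_k(x)\ge0\}$$
*is a $(d-1)$-ball. Its boundary consists of the points of $B$ at which some $f_i$ vanishes.*

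*Proof.* Rescale so that $f_i(x)=\langle p+a_i,x\rangle$ with $a_i\in p^\perp$. Inverse stereographic projection
$$\sigma(y)=\frac{2y+(1-|y|^2)\,p}{1+|y|^2}$$
is a homeomorphism from $p^\perp$ onto the unit sphere minus the point $-p$, and $-p\notin B$. We have
$$(1+|y|^2)\,f_i(\sigma(y))=1+|a_i|^2-|y-a_i|^2 .$$
So $\sigma^{-1}(B)$ is the intersection of $k$ round balls in $p^\perp$, each containing $0$ in its interior. This set is compact and convex with nonempty interior, so it is a $(d-1)$-ball. A point of it is a boundary point exactly when it lies on the boundary of one of the round balls, that is, when some $f_i(\sigma(y))=0$. ∎

**Proof of Theorem 1.** Write $H_j=\ker\ell_j$ and $S_j=S\cap H_j$. No $\ell_j$ takes both signs on a simplex of $\Sigma(\mathcal H)$. Hence any system of conditions of the form $\ell_j=0$, $\ell_j\ge0$ or $\ell_j\le0$ defines a subcomplex.

The other members of $\mathcal H$ cut $H_j$ into cones that are faces of chambers of $\mathcal H$. They therefore induce a simplicial arrangement in $H_j$, whose complex is $S_j$. By Lemma 2, each $S_j$ is the boundary complex of a simplicial $d$-polytope.

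We list the ears in stages.

> Stage $1$ consists of $S_1$. For $j=2,\dots,s$, stage $j$ consists of the sets $S\cap R$, in any order, where $R$ runs over the chambers into which $H_1,\dots,H_{j-1}$ cut $H_j$.

The ears of stage $j$ have union $S_j$, so (E3) holds.

Let $E=S\cap R$ be an ear of stage $j\ge2$. For suitable signs $\varepsilon_i$,
$$R=\{x\in H_j:\ \varepsilon_i\ell_i(x)\ge0\ \text{ for all } i<j\},$$
and all these inequalities are strict at some point of $R$. Thus $E$ is a subcomplex of $S_j$. By Lemma 3 it is a $(d-1)$-ball, so $E\neq S_j$, and
$$\partial E=E\cap(S_1\cup\dots\cup S_{j-1}).\tag{1}$$
This proves (E1).

By (1), the union of the earlier stages meets $E$ exactly in $\partial E$. Any other ear of stage $j$ has the opposite sign $\varepsilon_i$ for some $i<j$, so it meets $E$ inside $E\cap S_i\subseteq\partial E$. This proves (E2).

For coloring complexes we use the standard identification [3, 4]. Take the braid arrangement, consisting of the hyperplanes $x_a=x_b$ in $\{x\in\mathbb R^n:\sum_a x_a=0\}$. It is simplicial, since each chamber $x_{\pi(1)}\le\dots\le x_{\pi(n)}$ is given by $n-1$ independent inequalities. Its complex consists of all chains of nonempty proper subsets of $[n]$. A point $x$ lies in the open face whose blocks are the level sets of $a\mapsto x_a$, in increasing order. So a face lies in the hyperplane $x_a=x_b$ exactly when $a$ and $b$ share a block. Taking one hyperplane for each edge $ab$ of $G$ gives $\Delta=\Delta_G$, with $d=n-2$. ∎

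## 3. Two remarks

**The ears of a graph.** Order the edges arbitrarily as $e_1,\dots,e_s$. The ears of stage $j$ correspond to the acyclic orientations of the graph obtained from $([n],\{e_1,\dots,e_{j-1}\})$ by identifying the ends of $e_j$. Each $S_j$ is the barycentric subdivision of the boundary of an $(n-2)$-simplex, so one polytope serves for all the ears. For example, the coloring complex of the path on four vertices is a union of three hexagons. The ears are the first hexagon, two halves of the second, and four arcs of the third.

**Chromatic polynomials.** The inequalities of [3, Theorem 15] follow from Theorem 1 exactly as in that paper. If $P_G$ is the chromatic polynomial, then by [7] the $h$-vector of $\Delta_G$ is given by
$$\sum_i h_it^i=(1-t)^n\sum_{j\ge0}\big[(j+1)^n-P_G(j+1)\big]t^j .$$
By Chari [2] and Swartz [8, Corollary 3.10], a $(d-1)$-dimensional complex with a convex ear decomposition satisfies:

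* $h_0\le\dots\le h_{\lfloor d/2\rfloor}$;
* $h_i\le h_{d-i}$ for $i\le d/2$;
* $(h_0,\,h_1-h_0,\,\dots,\,h_{\lceil d/2\rceil}-h_{\lceil d/2\rceil-1})$ is an M-vector.

One applies this with $d=n-2$.

## 4. Unipolar complexes

Let $v$ be a vertex of $G$. Jonsson's *unipolar complex* $U=U(G,v)$ [6] consists of the faces of $\Delta_G$ whose last block contains $v$. Geometrically,
$$U=\Delta_G\cap T,\qquad T=\{x:\ x_a\le x_v\text{ for all }a\}.$$
If $G$ has an edge, then $U$ has dimension $n-3$, and its top-dimensional faces have $n-1$ blocks.

Hersh and Swartz showed that $U$ has a convex ear decomposition when $v$ has degree $n-1$ [3, Theorem 7]. They asked for which pairs $(G,v)$ it has one [3, Question 9]. There is exactly one further family.

**Theorem 4.** *Let $G$ be a simple graph with $n\ge3$ vertices and at least one edge. Then $U(G,v)$ has a convex ear decomposition if and only if one of the following holds:*

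* *(a) $v$ is adjacent to every other vertex;*
* *(b) $G$ is the complete bipartite graph $K_{2,n-2}$, and $v$ lies in a part of size two.*

For sets $X\subseteq Y$, let $\Gamma(X,Y)$ be the complex of chains of sets strictly between $X$ and $Y$. It is $\{\emptyset\}$ if $|Y\setminus X|\le1$. Otherwise it is the complex of the braid arrangement on $Y\setminus X$. By Lemma 2, for $X\ne Y$ it is the boundary complex of a simplicial polytope of dimension $|Y\setminus X|-1$.

*Proof.* **Sufficiency of (a).** Run the construction of Section 2 with the $n-1$ edges at $v$ listed first. As the first ear of $U$ take
$$E_0=T\cap(S_1\cup\dots\cup S_{n-1}).$$
Its faces are the chains whose last block strictly contains $\{v\}$. So $E_0=\Gamma(\emptyset,[n]\setminus\{v\})$, which is the boundary complex of a simplicial $(n-2)$-polytope. After $E_0$, keep in their original order those ears of stages $j\ge n$ that lie in $T$. Then (E1) holds.

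Suppose that $j\ge n$ and $x\in(T\cap S_j)\setminus E_0$. Then $x_a<x_v$ for all $a\ne v$. No form $x_v-x_a$ takes both signs on an ear of stage $j$, so any such ear containing $x$ is kept. Hence, for each $j\ge n-1$, the union of $E_0$ and the kept ears of stages at most $j$ is $T\cap(S_1\cup\dots\cup S_j)$.

This gives (E3). Together with (1), it also shows that the boundary of each kept ear is covered by its predecessors. Its interior misses them by (1) and by (E2) for $\Delta_G$. So (E2) holds for $U$.

**Sufficiency of (b).** Let the parts be $\{v,w\}$ and $J$, with $|J|=d=n-2$. Write $A+w$ for $A\cup\{w\}$.

Let $F$ be a chain of nonempty subsets of $J+w$. Let $A=A(F)$ be its largest member not containing $w$, or $\emptyset$ if there is none. The blocks inside $A$ contain no edge. The remaining blocks partition $(J\setminus A)\cup\{v,w\}$, with $w$ in the first and $v$ in the last. One of them contains an edge exactly when $A\ne J$ and $\{w\},\{v\}$ are not both blocks. That is,
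$$F\in U\iff A\ne J\ \text{ and $F$ does not contain both $A+w$ and $J+w$.}\tag{2}$$

For $A\subsetneq J$, let $D_A$ be the $0$-sphere with vertices $A+w$ and $J+w$, and form the join
$$L_A=\Gamma(\emptyset,A)*\Gamma(A+w,\,J+w)*D_A .$$
By (2), the faces of $U$ with $A(F)=\emptyset$ are the faces of $L_\emptyset$. For $A\neq\emptyset$, the faces of $U$ with $A(F)=A$ are the sets $\{A\}\cup F'$ with $F'\in L_A$. Take $L_\emptyset$ as the first ear. Follow it by the cones $\{A\}*L_A$ for $\emptyset\ne A\subsetneq J$, in order of nondecreasing $|A|$. Then (E3) holds.

A join of boundary complexes of simplicial polytopes is the boundary complex of their free sum. So $L_\emptyset$ bounds a simplicial $d$-polytope. For $A\ne\emptyset$, the complex $L_A$ bounds a simplicial polytope of dimension
$$(|A|-1)+(d-|A|-1)+1=d-1.$$
The cone $\{A\}*L_A$ is therefore a $(d-1)$-ball with boundary $L_A$. It is half of the suspension of $L_A$, and that suspension bounds a simplicial $d$-polytope. This gives (E1).

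Finally, let $A\ne\emptyset$. Every $F\in L_A$ has $A(F)\subsetneq A$, so it lies in an earlier ear. No earlier ear contains the vertex $A$. This gives (E2).

**Necessity.** In a complex with a convex ear decomposition, every face of codimension one lies in at least two top-dimensional faces. Indeed, by (E2), the first ear containing it is either the initial sphere or a ball in which it is an interior face.

In $U$, a face of codimension one has $n-2$ blocks. The top-dimensional faces containing it arise by splitting one block in two, so that $v$ stays in the last block and some block still contains an edge.

Suppose that $U$ has a convex ear decomposition and that some $w\ne v$ is not adjacent to $v$. Below, dots stand for the remaining vertices as singleton blocks.

*Every edge meets $\{v,w\}$.* If an edge $ab$ did not, then the face $\cdots\mid ab\mid vw$ would lie in only one top-dimensional face, namely $\cdots\mid ab\mid w\mid v$.

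*The vertices $v$ and $w$ have the same neighbors.* If $a$ were adjacent to exactly one of them, then the face $\cdots\mid avw$ would lie in only one top-dimensional face. That face is $\cdots\mid w\mid av$ if $av$ is an edge, and $\cdots\mid aw\mid v$ if $aw$ is an edge.

So $G$ consists of a complete bipartite graph with parts $\{v,w\}$ and $J\ne\emptyset$, together with possibly some isolated vertices. An isolated vertex $w'$ would be another non-neighbor of $v$. An edge $aw$ with $a\in J$ would then miss $\{v,w'\}$, contradicting the first claim applied to $w'$. Hence (b) holds. ∎

## References

1. F. Breuer and A. Dall, *Bounds on the coefficients of tension and flow polynomials*, J. Algebraic Combin. 33 (2011), 465–482; arXiv:1004.3470.
2. M. K. Chari, *Two decompositions in topological combinatorics with applications to matroid complexes*, Trans. Amer. Math. Soc. 349 (1997), 3925–3943.
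3. P. Hersh and E. Swartz, *Coloring complexes and arrangements*, J. Algebraic Combin. 27 (2008), 205–214; arXiv:0706.3657. Numbering follows the arXiv version.
4. J. Herzog, V. Reiner and V. Welker, *The Koszul property in affine semigroup rings*, Pacific J. Math. 186 (1998), 39–65.
5. A. Hultman, *Link complexes of subspace arrangements*, European J. Combin. 28 (2007), 781–790; arXiv:math/0507314.
6. J. Jonsson, *The topology of the coloring complex*, J. Algebraic Combin. 21 (2005), 311–329.
7. E. Steingrímsson, *The coloring ideal and coloring complex of a graph*, J. Algebraic Combin. 14 (2001), 73–84.
8. E. Swartz, *g-elements, finite buildings and higher Cohen–Macaulay connectivity*, J. Combin. Theory Ser. A 113 (2006), 1305–1320; arXiv:math/0512086.
9. G. M. Ziegler, *Lectures on Polytopes*, Graduate Texts in Mathematics 152, Springer, 1995.
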